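\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\term}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
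\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Dec}{\texttt{Decompose}}

\title{\bf A Short Proof of the Asymptotic Bounds\\ on Termination Time in VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The termination complexity of a vector addition system with states (VASS) is the
maximal length of a computation whose counters start at $n$ or below. Br\'azdil,
Chatterjee, Ku\v{c}era, Novotn\'y, Velan and Zuleger showed how to compute in
polynomial time, for a terminating strongly connected VASS of dimension $d$, an
integer $k\le d$ such that this complexity is $\Omega(n^k)$, and is $\Theta(n^k)$
if there is a positive quasi-ranking function. They also found the exact constant
in the linear case and proved a gap between linear and quadratic complexity. We
give a short, self-contained proof of these results. All three lower bounds come
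from one elementary lemma on inserting cycles into a path. It replaces the
geometry of cones and the compensating paths of the original proof.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite directed graph whose edges
add fixed integer vectors to $d$ counters, none of which may become negative. VASS
serve as abstractions of programs and of systems of many identical processes. The
running time of such a system is captured by the \emph{termination complexity}
$\term(n)$, the maximal length of a computation whose counters are initially at
most $n$. Br\'azdil et al.~\cite{BCKNVZ} proved the following (the definitions are
recalled in Sections~\ref{sec-prelim} and~\ref{sec-poly}).

\begin{main}
Given a strongly connected $d$-dimensional VASS $\A$, one can compute in polynomial
time a value $k\in\{1,\dots,d,\infty\}$ with the following properties.
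\begin{enumerate}
\item $\A$ is terminating if and only if $k<\infty$.
\item If $k<\infty$, then $\term(n)\in\Omega(n^k)$. If moreover $\A$ has a positive
quasi-ranking function, which is decidable in polynomial time, then
$\term(n)\in\Theta(n^k)$.
\item $\term(n)\in\bigO(n)$ if and only if $k=1$, if and only if $\A$ has a ranking
function. In this case $\term(n)/n$ tends to a rational limit, and both the limit
and a ranking function are computable in polynomial time. Otherwise
$\term(n)\in\Omega(n^2)$.
\end{enumerate}
\end{main}

The number $k$ is the number of levels in a recursive decomposition of $\A$ into
smaller strongly connected components. The upper bound is easy to read off the
decomposition. The difficulty is to build a computation of length $\Omega(n^k)$.

\medskip\noindent
\textbf{Our contribution.} We prove the Main Theorem, and its extension to VASS that
are not strongly connected, from textbook facts about linear programs and graphs.
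The algorithm is that of~\cite{BCKNVZ}. The simplification is in the lower bounds.

\emph{Polynomial bounds.} The proof in~\cite{BCKNVZ} works from the inside out. It
takes a computation of length $\Omega(n^{k-1})$ in a smaller component and repairs
the counters afterwards, so that the computation can be repeated. It takes four
lemmas about the cone of cycle effects to show that a repairing path exists and can
itself be executed.

We work from the outside in, and count how many times a path \emph{sweeps} a
component, that is, visits all its states. Into every sweep we insert $n$ copies of
a fixed family of cycles whose total effect is non-negative. At any moment the
insertions of at most one sweep are unfinished. Hence an extra $\bigO(n)$ in the
initial counters pays for all of them, \emph{however many sweeps there are}, and
nothing needs repair. One of the inserted cycles sweeps the next component, so each
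round multiplies the number of sweeps by $n$. This is the entire argument.

\emph{Linear bounds.} The exact linear constant and the quadratic lower bound have
separate proofs in~\cite{BCKNVZ}, and the latter uses a further lemma on
half-spaces. Here each is one application of the same insertion lemma
(Lemma~\ref{lem-insert}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small,st/.style={circle,draw,minimum size=7mm}]
\node[st] (r) at (-4.2,0) {$r$};
\node[st] (p) at (0,0) {$p$};
\node[st] (q) at (4.2,0) {$q$};
\path[->]
 (p) edge[loop above] node {$x\colon(-1,1,0,0)$} (p)
 (q) edge[loop above] node {$y\colon(1,-1,0,0)$} (q)
 (r) edge[loop above] node {$z\colon(0,0,1,-1)$} (r)
 (p) edge[bend left=10] node[above] {$e\colon(0,0,-1,1)$} (q)
 (q) edge[bend left=10] node[below] {$\bar e\colon\vec 0$} (p)
 (p) edge[bend right=10] node[above] {$h\colon(-1,0,0,0)$} (r)
 (r) edge[bend right=10] node[below] {$\bar h\colon\vec 0$} (p);
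\end{tikzpicture}
\caption{A VASS with $\term(n)\in\Theta(n^3)$.}
\label{fig-cubic}
\end{figure}

\paragraph{Illustration of the Proof.} In Fig.~\ref{fig-cubic}, the families of
cycles $\{e\bar e,z\}$ and $\{x,y\}$ both have total effect zero. Two rounds of
insertion give
\[
\pi_1=\bigl(e\bar e\,h\bar h\bigr)^n,\qquad
\pi_2=\bigl((e\bar e)^n\,e\bar e\,h z^n\bar h\bigr)^n,\qquad
\pi_3=\bigl((x^n e\,y^n\bar e)^n\,e\bar e\,h z^n\bar h\bigr)^n.
\]
The first path sweeps $\{p,q,r\}$ $n$ times, the second sweeps $\{p,q\}$ $n^2$
times, and the third sweeps $\{p\}$ $n^3$ times. All three can be executed from
initial counter values $2n$.

\medskip\noindent
\textbf{Related Work.}
\emph{Results on VASS.} The decomposition originates in the cycle detection
algorithm of Kosaraju and Sullivan~\cite{KS}. Earlier versions of the Main Theorem
appear in~\cite{BCKNV,Z17}. Leroux~\cite{Leroux} showed that termination complexity
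is either polynomially bounded or at least exponential. Zuleger~\cite{Z20} then
computed the exact degree for every strongly connected VASS of polynomial
complexity, even when the counters grow superlinearly. We do not reprove these
stronger results. For general VASS, games and probabilistic models
see~\cite{AK,Ajdarow} and the survey~\cite{Kucera}.

\emph{Constructions of long computations.} Two earlier constructions are close to
ours. Inserting cycles into a repeated tour of all states is how the linear and
quadratic lower bounds are obtained in~\cite[Section~3]{BCKNVZ}. Nested repetition
of cycles along the decomposition tree, and the idea of analysing the result as a
shuffle of simpler sequences, are due to Zuleger~\cite{Z20}, and our paths have the
same nested shape. His proof, designed for the more general theorem, works with
disconnected ``pre-paths'' for all layers of the tree and with a growth exponent for
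each counter. What we add is the observation that the number of sweeps is already a
sufficient induction hypothesis. The induction then follows a single branch and
retains nothing about the shape or the effect of the path built so far, so that the
step from $n^j$ to $n^{j+1}$ is the same as the step from $n$ to $n^2$.

\emph{Ranking functions.} Lexicographic ranking functions were used for the bound
analysis of VASS in~\cite{SZV}. The linear programs below, the duality between
quasi-ranking functions and multi-cycles, the dimension argument for $k\le d$, and
the upper bounds all follow~\cite{Z17,BCKNVZ}; Lemma~\ref{lem-dual} is close to the
form of the duality in~\cite{Z20}. We prove these parts in full but claim no novelty
for them.

\section{Preliminaries}
\label{sec-prelim}

We write $\N=\{0,1,2,\dots\}$, and $\vec a$ for a vector all of whose entries are
$a$. Vectors are compared entry by entry. Constants hidden in asymptotic notation
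depend only on the VASS.

We use the following facts about rational linear programs (LPs),
see~\cite{Schrijver}. LPs are solvable in polynomial time. If a feasible LP is
bounded, then it and its dual have rational optimal solutions. If it is unbounded,
then its feasible region contains a ray with a rational direction along which the
objective improves. \emph{Farkas' lemma} says that if the system $A\bx\ge\bb$,
$C\bx=\vec0$ has no rational solution, then there are rational $\by\ge\vec0$ and
$\bz$ with $\by^\top A=\bz^\top C$ and $\by^\top\bb>0$.

\subsection{Syntax and semantics of VASS}

\begin{definition}
A \emph{VASS} $\A=(Q,T)$ of dimension $d\ge1$ consists of a finite non-empty set $Q$
of states and a finite set $T\subseteq Q\times\Z^d\times Q$ of transitions, with at
least one transition leaving each state.
\end{definition}

The vector $\bu$ is the \emph{update} of $t=(p,\bu,q)$. Updates are encoded in
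binary, and $W\ge1$ is an integer bounding the absolute values of their entries.
Column $t$ of the matrix $U\in\Z^{d\times T}$ is $\bu$. Column $t$ of the matrix
$F\in\Z^{Q\times T}$ is the unit vector of $p$ minus the unit vector of $q$. By an
\emph{SCC} we mean a strongly connected component with at least one transition.

\paragraph{Paths and cycles.} A \emph{path} $\pi$ is a finite sequence of
transitions, each starting where the previous one ends. Its length is $|\pi|$, and
its \emph{effect} $\eff(\pi)$ is the sum of its updates. A \emph{cycle} is a
non-empty closed path, not necessarily simple. A \emph{multi-cycle} $M$ is a finite
multiset of cycles. Its length $|M|$ and effect $\eff(M)$ are the sums over its
members, and $mM$ is the union of $m$ copies of $M$.

Let $\bmu\in\N^T$ satisfy $F\bmu=\vec0$. In the multigraph with $\bmu(t)$ copies of
each $t$, every state has equal in-degree and out-degree. By \emph{Euler's theorem},
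each weakly connected component with an edge has a cycle that uses each of its edges
exactly once. In particular, these components are strongly connected. Taking one
such cycle per component, we get a multi-cycle $M_{\bmu}$ with
$|M_{\bmu}|=\vec1^{\,\top}\bmu$ and $\eff(M_{\bmu})=U\bmu$.

\paragraph{Configurations and computations.} A \emph{configuration} $p\bv$ consists
of $p\in Q$ and $\bv\in\N^d$. A transition $(p,\bu,q)$ leads from $p\bv$ to
$q(\bv+\bu)$ provided that $\bv+\bu\ge\vec0$. A \emph{computation} is a sequence of
such steps.

\subsection{Termination Complexity of VASS}

\begin{definition}
The \emph{termination complexity} $\term(n)=\term_\A(n)$ is the supremum of the
lengths of computations whose largest initial counter value is $n$. The VASS is
\emph{terminating} if $\term(n)<\infty$ for all $n$.
\end{definition}

Call a path \emph{$N$-safe} if each of its prefixes has effect at least $-\vec N$.
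Every path $\pi$ is $W|\pi|$-safe. Raising the initial counters never disables a
computation, so $\term(n)$ is the supremum of the lengths of $n$-safe paths. In
particular $\term$ is non-decreasing. To prove $\term(n)\in\Omega(n^k)$, where we
allow infinite values, it therefore suffices to find an $\bigO(n)$-safe path of
length at least $n^k$ for each $n\ge1$.

\section{Linear Termination Time}
\label{sec-linear}

Until the last part of Section~\ref{sec-poly}, the VASS $\A=(Q,T)$ is strongly
connected, and $\gamma$ is a fixed cycle through all its states. Linear complexity
is governed by the LP
\[
\boxed{\ (R)\qquad \max\ \vec1^{\,\top}\brho\quad\text{subject to}\quad
\brho\ge\vec0,\quad U\brho\ge-\vec1,\quad F\brho=\vec0.\ }
\]
A small positive multiple of the vector of transition counts of $\gamma$ is
feasible, so $(R)$ has a positive optimum or is unbounded.

\begin{theorem}
\label{thm-linear}
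\leavevmode
\begin{enumerate}
\item[(A)] If $(R)$ has optimum $c$, then
$cn-\bigO(\sqrt n)\le\term(n)\le cn+\bigO(1)$.
\item[(B)] If $(R)$ is unbounded, then $\term(n)\in\Omega(n^2)$.
\end{enumerate}
\end{theorem}

A path \emph{sweeps} a set $S$ of states \emph{$m$ times} if it is a concatenation
of $m$ non-empty paths, called sweeps, each of which visits every state of $S$. It
is enough that the path contains $m$ such subpaths without overlap, since leftover
transitions can be attached to a neighbouring sweep.

\begin{lemma}[Insertion]
\label{lem-insert}
Let $\pi$ be an $N$-safe path that sweeps $S$ $m$ times. Let $M$ be a multi-cycle
with all its states in $S$ and with $\eff(M)\ge-\vec a$, where $a\ge0$. Then some
$(N+ma+W|M|)$-safe path contains the cycles of $mM$ as non-overlapping subpaths.
\end{lemma}

\begin{proof}
Insert one copy of $M$ into each sweep, putting every cycle at a point where the
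sweep visits its initial state (cycles assigned to the same point go one after
another). The transitions in a prefix of the new path make up a prefix of $\pi$, at
most $m$ complete copies of $M$, and part of at most one further copy. These
contribute at least $-N$, $-ma$ and $-W|M|$, respectively, to each counter.
\end{proof}

Note that for $a=0$ the cost $W|M|$ of the insertion does not depend on $m$.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm-linear} (A).} Close an $n$-safe path to a cycle
with at most $|Q|$ further transitions, and let $\bmu$ count the transitions of this
cycle. Then $\bmu/(n+W|Q|)$ is feasible for $(R)$. Hence $\term(n)\le c(n+W|Q|)$.

For the lower bound, let $\brho$ be optimal and let $D\ge1$ be a common denominator
of its entries. The path $\gamma^m$ is $mW|\gamma|$-safe and sweeps $Q$ $m$ times.
Insert $M=mM_{D\brho}$, for which $|M|=cDm$ and we may take $a=Dm$. The result has
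length at least $cDm^2$ and is $(Dm^2+Km)$-safe, where $K=W(|\gamma|+cD)$. The
largest $m$ with $Dm^2+Km\le n$ satisfies $Dm^2\ge n-\bigO(\sqrt n)$.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm-linear} (B).} Scaling the direction of an
improving ray gives a non-zero $\bmu\in\N^T$ with $F\bmu=\vec0$ and
$U\bmu\ge\vec0$. Insert $nM_{\bmu}$ into $\gamma^n$, with $a=0$. The result is
$\bigO(n)$-safe and has length at least $n^2$.\qed

\section{Polynomial Termination Time}
\label{sec-poly}

A \emph{linear map} has the form $f(p\bv)=\bc_f^\top\bv+\bw_f(p)$, with
$\bc_f\in\Q^d$ and $\bw_f\in\Q^Q$. A step along a transition $t$ lowers $f$ by
$\bs_f(t)$, where
\[
\bs_f^\top=\bw_f^\top F-\bc_f^\top U .
\]
The transition is \emph{ranked} by $f$ if $\bs_f(t)\ge1$, and \emph{neutral} if
$\bs_f(t)=0$. The map $f$ is a \emph{quasi-ranking function} (QRF) if
$\bc_f\ge\vec0$ and every transition is ranked or neutral. A QRF is \emph{positive}
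if all entries of $\bc_f$ are positive, and is a \emph{ranking function} if it ranks
every transition.

Any linear map with $\bc_f\ge\vec0$ and $\bs_f\ge\vec0$ becomes a QRF when scaled by
a large enough factor. A sum of QRFs is a QRF that ranks whatever one of the
summands ranks. Finally, if $f$ is a QRF and a computation from $q\vec n$ to $p\bv$
has $r$ ranked steps, then $f(p\bv)\le f(q\vec n)-r$, and so
\begin{equation}
\label{eq-budget}
r+\bc_f^\top\bv\ \le\ \bc_f^\top\vec n+\bw_f(q)-\bw_f(p)\ \in\ \bigO(n).
\end{equation}
Thus $r\in\bigO(n)$, and if $f$ is positive, then all counters stay in $\bigO(n)$.

\begin{theorem}
\label{thm-rf}
We have $\term(n)\in\bigO(n)$ exactly when $\A$ has a ranking function. In that case
it has a positive one.
\end{theorem}

\begin{proof}
A ranking function gives $\term(n)\in\bigO(n)$ by~\eqref{eq-budget}. Conversely, if
$\term(n)\in\bigO(n)$, then $(R)$ is bounded by Theorem~\ref{thm-linear}, so its
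dual is feasible. The dual constraints $\bc\ge\vec0$,
$\bw^\top F-\bc^\top U\ge\vec1^{\,\top}$ describe a ranking function $f$. The map
$(dW+1)f+\sum_i\bv(i)$ is then a positive ranking function.
\end{proof}

As in~\cite{BCKNVZ}, we say that $\A$ has type (A) if it is non-terminating, type
(B) if it is terminating and has a positive QRF, and type (C) otherwise.

\medskip\noindent
\textbf{Algorithm.} The algorithm of~\cite{BCKNVZ} tests whether $\A$ has a positive
QRF, and computes $k=\Dec(\A)$ as follows.

\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
$\Dec(\B)$, for a strongly connected VASS $\B=(Q_\B,T_\B)$:
\begin{enumerate}\itemsep0pt
\item Find a QRF $f$ for $\B$ that ranks as many transitions as possible. Let $T_f$
be the set of neutral transitions. Call the SCCs of $(Q_\B,T_f)$ the
\emph{children} of $\B$.
\item If $T_f=T_\B$, return $\infty$.
\item Otherwise return $1+\max\{\Dec(\B')\mid\B'\text{ a child of }\B\}$, where
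$\max\emptyset=0$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}
\label{thm-time}
The algorithm takes polynomial time, and $k\in\{1,\dots,d,\infty\}$.
\end{theorem}

\begin{theorem}
\label{thm-nonterm}
If $k=\infty$, then $\A$ is non-terminating.
\end{theorem}

\begin{theorem}
\label{thm-upper}
If $k<\infty$, then $\A$ is terminating. If $\A$ also has a positive QRF, then
$\term(n)\in\bigO(n^k)$.
\end{theorem}

\begin{theorem}
\label{thm-lower}
If $k<\infty$, then $\term(n)\in\Omega(n^k)$.
\end{theorem}

\noindent
\textbf{Proof of Theorem~\ref{thm-time}.} By scaling, a positive QRF exists exactly
when the linear system $\bc_f\ge\vec1$, $\bs_f\ge\vec0$ is feasible. For step~1,
maximize $\vec1^{\,\top}\bb$ subject to $\vec0\le\bb\le\vec1$, $\bb\le\bs_f$ and
$\bc_f\ge\vec0$. Let $X$ be the set of transitions ranked by at least one QRF. By
scaling, every feasible solution has $\bs_f$ and $\bb$ equal to $0$ outside $X$. By
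summing QRFs, some feasible solution has $\bb$ equal to $1$ on $X$. So every optimal
solution is a QRF that ranks exactly $X$.

Let $V(\B)\subseteq\Q^d$ be the linear span of the effects of cycles of $\B$. The
sum of $\bs_f$ along a cycle $\sigma$ is $-\bc_f^\top\eff(\sigma)$, so $\bc_f$ is
orthogonal to $V(\B')$ for every child $\B'$. If $f$ ranks some transition, then
$\bc_f$ is not orthogonal to $V(\B)$, because that transition lies on a cycle. In
this case $\dim V(\B)\ge1$ and $\dim V(\B')<\dim V(\B)$. Hence a chain of nested
calls contains at most $d$ calls that reach step~3, and a finite $k$ is at most $d$.
Calls at the same depth have disjoint sets of states, so there are at most
$(d+1)|Q|$ calls, each solving one LP for a part of $\A$.\qed

\medskip
The other three proofs share one application of Farkas' lemma.

\begin{lemma}
\label{lem-dual}
In a call $\Dec(\B)$, every neutral transition belongs to a child. Moreover, $\B$
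has a multi-cycle $M_\B$ with $\eff(M_\B)\ge\vec0$ that consists of one cycle per
child, visiting all states of that child.
\end{lemma}

\begin{proof}
Let $U,F$ be the matrices of $\B$ and let $\bchi$ be the indicator vector of $T_f$.
Suppose that the system
\[
U\bmu\ge\vec0,\qquad\bmu\ge\bchi,\qquad F\bmu=\vec0
\]
has no solution. Farkas' lemma gives $\bc\ge\vec0$, $\by\ge\vec0$ and $\bw$ with
$\bc^\top U+\by^\top=\bw^\top F$ and $\by^\top\bchi>0$. The linear map $g$ given by
$\bc$ and $\bw$ has $\bs_g=\by$. So a multiple of $g$ is a QRF that ranks a
transition of $T_f$, and adding it to $f$ contradicts the choice of $f$.

Thus there is a solution $\bmu$, which we scale up to an integer one. It is positive
on $T_f$. It vanishes elsewhere, because $\bs_f^\top\bmu=-\bc_f^\top U\bmu\le0$.
The components of the multigraph of $\bmu$ are therefore the children, and we can
take $M_\B=M_{\bmu}$.
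\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm-nonterm}.} Some call $\Dec(\B)$ has $T_f=T_\B$.
Then $M_\B$ is a single cycle $\sigma$ with non-negative effect, and all powers of
$\sigma$ are $W|\sigma|$-safe.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm-upper}.} We use induction on $k$. Let $f$ be the
QRF chosen for $\A$. By~\eqref{eq-budget}, a computation from $q\vec n$ has
$\bigO(n)$ ranked steps. By Lemma~\ref{lem-dual}, deleting them leaves $\bigO(n)$
pieces, each inside one child. If $k=1$, there are no children and we are done.
Otherwise the induction hypothesis applies to the children, on which $\Dec$ returns
at most $k-1$.

If $\term(n)=\infty$, then K\H{o}nig's lemma gives an infinite computation. Its last
piece is an infinite computation of a child, which is impossible. Now let $g$ be a
positive QRF for $\A$. It restricts to a positive QRF for each child, and
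by~\eqref{eq-budget} for $g$, every piece starts with counters in $\bigO(n)$. So
every piece has length $\bigO(n^{k-1})$, and the total length is $\bigO(n^k)$.\qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm-lower}.} Since $\Dec(\A)=k$, there is a chain
$\A=\B_1,\B_2,\dots,\B_k$ in which each member is a child of the previous one. We
claim that for $1\le j\le k$ and all $n\ge1$,
\begin{center}
\emph{some $\bigO(n)$-safe path of $\A$ sweeps the states of $\B_j$ $n^j$ times.}
\end{center}
For $j=1$ take $\gamma^n$. Given such a path for $j<k$, apply
Lemma~\ref{lem-insert} with $m=n^j$, $M=nM_{\B_j}$ and $a=0$. The safety bound grows
by $nW|M_{\B_j}|\in\bigO(n)$. The new path contains $n^{j+1}$ non-overlapping copies
of the cycle of $M_{\B_j}$ that visits all states of $\B_{j+1}$. This proves the
claim. For $j=k$ we obtain an $\bigO(n)$-safe path of length at least $n^k$.\qed

\medskip
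Theorems~\ref{thm-time}--\ref{thm-lower} give parts 1 and 2 of the Main Theorem, and
show that the type of $\A$ is computable in polynomial time. By
Lemma~\ref{lem-dual}, $k=1$ holds exactly when $T_f=\emptyset$ in the first call,
that is, when $\A$ has a ranking function, and step~1 then finds one. So part~3
follows from Theorems~\ref{thm-linear} and~\ref{thm-rf}.

\medskip\noindent
\textbf{Non-strongly connected VASS.} The remaining results of~\cite{BCKNVZ} follow
by treating one SCC at a time.

\begin{corollary}
Let $\A$ be any VASS, and let $k$ be the largest value of $\Dec$ on its SCCs. If
every SCC has type (B), then $\term(n)\in\Theta(n^k)$. Whatever the types,
$\term(n)\in\Theta(n)$ if $k=1$, and $\term(n)\in\Omega(n^2)$ otherwise. In
particular, linear termination complexity is decidable in polynomial time.
\end{corollary}

\begin{proof}
The lower bounds hold because a computation of an SCC is a computation of $\A$.
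Every computation of $\A$ consists of at most $|Q|$ pieces inside SCCs and fewer
than $|Q|$ other steps. Suppose that all SCCs have type (B). Applying
\eqref{eq-budget} to the pieces in turn shows that the counters stay in $\bigO(n)$.
So each piece has length $\bigO(n^k)$ by Theorem~\ref{thm-upper}. If $k=1$, then all
SCCs have type (B) by Theorem~\ref{thm-rf}.
\end{proof}

\section{Conclusions}

The lower bounds of~\cite{BCKNVZ} rest on a single fact: a non-negative multi-cycle
can be inserted into every sweep of a path for the price of inserting it once. Our
argument never spends the surplus that such a multi-cycle may create, and for VASS
of type (C) the bound $\Omega(n^k)$ need not be tight. It would be interesting to
know whether counting sweeps can also shorten the proof of the exact bounds
of~\cite{Z20}, where this surplus matters.

\end{document}
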